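\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mz}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\allowdisplaybreaks

\begin{document}

\title{The error term in the shape theorem for long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the graph distance in supercritical long-range percolation on $\Z^d$, $d\ge2$, with connection probabilities of order $\|x-y\|^{-s}$, where $s>2d$. B\"aumler showed that the ball of radius $t$ has a deterministic shape up to an error $o(t)$. We prove that the error is at most $t^{\max\{1/2,\,d/(s-d)\}+o(1)}$. For $2d<s<3d$ we determine it exactly. It has order $t^{d/(s-d)}$, it is caused by a single edge, and it has an explicit Fr\'echet limit law when the kernel is asymptotic to a power. The results hold throughout the supercritical phase.
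\end{abstract}

\section{Introduction}

Let $d\ge2$ and let $J:\Z^d\to[0,\infty)$ be a summable kernel. We always assume that $J$ is \textbf{symmetric}, i.e.\ invariant under signed permutations of the coordinates, and \textbf{irreducible}, i.e.\ its support generates $\Z^d$. In long-range percolation, each edge $\{x,y\}$ of the complete graph on $\Z^d$ is open, written $x\sim y$, with probability $1-e^{-\beta J(x-y)}$, and different edges are independent. For $\beta$ above the critical value $\beta_c(J)$ there is a unique infinite cluster $\cC_\infty$, whose density we call $\theta$. Let $D$ be the graph distance, or chemical distance, of the open graph.

Write $J(x)\simeq\|x\|^{-s}$ if the ratio of the two sides stays between positive constants for large $x$. For such kernels the growth of $D$ changes at $s=2d$.
\begin{itemize}
\item For $d<s<2d$, distances are polylogarithmic \cite{Bi}.
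\item For $s=2d$, they grow like a power smaller than one when the nearest-neighbor edges are open \cite{DS,B2}.
\item For $s>2d$, they grow at least linearly \cite{Be,L}.
\end{itemize}
In the last regime B\"aumler \cite[Theorem 1.1]{B} proved a shape theorem. For $x\in\R^d$, round $x$ to a lattice point and let $\hat x$ be the point of $\cC_\infty$ closest to it, with ties broken lexicographically. Put $\hat D(x,y)=D(\hat x,\hat y)$ and $\hat B_t=\{x\in\R^d:\hat D(\mz,x)\le t\}$. If $J(x)=O(\|x\|^{-s})$ with $s>2d$, and $\beta>\beta_c(J)$, then there is a norm $\mu$, with unit ball $\cB_\mu$, such that almost surely each of the errors
\begin{gather*}
\Delta_t=\sup_{x\in t\cB_\mu}\big|\hat D(\mz,x)-\mu(x)\big|,\\
R_t^+=\inf\{r\ge0:\hat B_t\subset(t+r)\cB_\mu\},\qquad
R_t^-=\inf\{r\in[0,t]:(t-r)\cB_\mu\subset\hat B_t\}
\end{gather*}
is $o(t)$. This paper is about their true size.

For nearest-neighbor first-passage percolation, the work of Kesten \cite{K93}, Talagrand \cite{T} and Alexander \cite{A97} bounds the error by $O(\sqrt t\log t)$. Garet and Marchand \cite{GM} proved the same bound for the chemical distance in Bernoulli percolation. These bounds are not expected to be sharp. For long-range percolation in dimensions $d\ge2$ we know of no earlier rate in the shape theorem. The other main result of \cite{B}, on truncation, has been extended to all summable kernels by M\"onch \cite{Mo}. Closest in spirit to our results are two in which rare large gains dominate: the stable limit of Chatterjee and Dey \cite{CD} for one-dimensional long-range first-passage percolation, and the scaling limit of Hambly and Martin \cite{HM} for heavy-tailed last-passage percolation.

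\subsection{Main results}

The first theorem makes the shape theorem quantitative, with no additional assumption.

\begin{theorem}\label{theo:rate}
Let $d\ge2$ and $s>2d$, let $J(x)=O(\|x\|^{-s})$, and let $\beta>\beta_c(J)$. For every $\eps>0$, almost surely for all large $t$,
\[
\max\{\Delta_t,R_t^+,R_t^-\}\le t^{\max\left\{\frac12,\frac d{s-d}\right\}+\eps}.
\]
If $J(x)\simeq\|x\|^{-s}$, then also $\Delta_t\ge t^{\frac d{s-d}-\eps}$ for all large $t$. In particular, for such kernels and $2d<s\le3d$, we have $\log\Delta_t/\log t\to d/(s-d)$ almost surely.
\end{theorem}

The longest open edge in $t\cB_\mu$ has length of order $t^{d/(s-d)}$, and its endpoints are at graph distance one. This explains the lower bound. The second theorem shows that for $s<3d$ one edge accounts for the entire error. Let
\[
M_t=\max\{\mu(y)-\mu(x):x,y\in\cC_\infty\cap t\cB_\mu,\ x\sim y\}.
\]

\begin{theorem}\label{theo:sharp}
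Let $d\ge2$ and $2d<s<3d$, let $J(x)\simeq\|x\|^{-s}$, and let $\beta>\beta_c(J)$. Write $\alpha=s-d$.
\begin{enumerate}
\item[(a)] There is $\eps>0$ such that, with probability tending to one,
\[
|\Delta_t-M_t|\le t^{d/\alpha-\eps}\qquad\text{and}\qquad R_t^-\le t^{d/\alpha-\eps}.
\]
As $t\to\infty$, both $t^{-d/\alpha}\Delta_t$ and $t^{-d/\alpha}R_t^+$ are tight in $(0,\infty)$.
\item[(b)] If $f:[1,\infty)\to[1,\infty)$ is nondecreasing, then almost surely
\[
\limsup_{t\to\infty}\frac{\Delta_t}{t^{d/\alpha}f(t)}=
\begin{cases}0&\text{if }\int_1^\infty f(t)^{-\alpha}\frac{dt}t<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
\item[(c)] If $\|x\|^sJ(x)\to c_J$ as $\|x\|\to\infty$, then for every $\lambda>0$
\[
\p\big(\Delta_t\le\lambda t^{d/\alpha}\big)\to e^{-\theta(2-\theta)\Gamma\lambda^{-\alpha}}\qquad\text{and}\qquad
\p\big(R_t^+\le\lambda t^{d/\alpha}\big)\to e^{-\theta^2\Gamma\lambda^{-\alpha}},
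\]
where
\[
\Gamma=\beta c_J\int_{\cB_\mu}\|\nabla\mu(x)\|^{\alpha}\,dx\int_{\{u\in\R^d:\,u_1>1\}}\|u\|^{-s}\,du .
\]
\end{enumerate}
\end{theorem}

Thus the ball overshoots its limit shape by polynomially more than it lags behind. The two constants in (c) differ because an edge with a dead end contributes to $\Delta_t$ but not to $R_t^+$.

We do not determine the exponent for $s>3d$, where $t^{d/(s-d)}$ falls below the diffusive bound on the effect of short edges. Some upper restriction on $s$ is necessary, at least in the plane, as an argument of Newman and Piza \cite{NP} shows.

\begin{proposition}\label{prop:plane}
Let $d=2$, let $J(x)\simeq\|x\|^{-s}$ with $s>4$, and let $\beta>\beta_c(J)$. For $0<\chi<1/5$ we have $\limsup_{t\to\infty}\p(\Delta_t\le t^\chi)\le2/3$. Hence the conclusion of Theorem \ref{theo:sharp} fails for $s>12$.
\end{proposition}

There are two difficulties in the proofs. First, edges of every length contribute to $\mu$, and their effect must be bounded at all scales at once. We do so with a family of metrics that penalize long edges. Second, if $\cB_\mu$ had a flat facet, a geodesic could collect several of the longest edges, and one edge would no longer dominate. We exclude this by showing that all caps of $\cB_\mu$ are polynomially small. That proof gains only a constant factor, so it needs a version of Alexander's method \cite{A93,A97} that loses no logarithm.

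\subsection{Organization}

Section \ref{sec:pen} introduces the penalized metrics and states the two main technical results, Propositions \ref{prop:conc} and \ref{prop:mean}. Assuming them, we prove Theorem \ref{theo:rate} in Section \ref{sec:rate} and Theorem \ref{theo:sharp} in Section \ref{sec:sharp}. The two propositions are proved in Section \ref{sec:props}, and Proposition \ref{prop:plane} in Section \ref{sec:plane}.

\subsection{Notation}

We write $\|x\|$ for the Euclidean norm, $|x|$ for the $\infty$-norm, and $B_n=\{x\in\Z^d:|x|\le n\}$. The length of $e=\{x,y\}$ is $|e|=|x-y|$. The configuration $\omega_{\le L}$ consists of the open edges of length at most $L$. A path $\gamma$ from $x$ to $y$ has $\#\gamma$ edges and displacement $\vec\gamma=y-x$. The dual ball is
\[
\cB^*=\{p\in\R^d:p\cdot x\le\mu(x)\text{ for all }x\}.
\]
We say that $p\in\partial\cB^*$ \textbf{supports} $x$ if $p\cdot x=\mu(x)$. We set
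\[
\alpha=s-d,\qquad\rho=\frac\alpha d-1>0,\qquad\text{so that}\qquad\sum_{|x|\ge m}\p(\mz\sim x)\le Cm^{-\alpha}.
\]
We fix a parameter $\zeta\in(0,1)$, to be taken close to $1$. The constants $c,C$ and the large power of two $r_0$ depend only on $d,s,\beta,J,\zeta$, and never on $p\in\cB^*$.

\section{A penalized metric}\label{sec:pen}

By the truncation theorem \cite[Theorem 1.3]{B}, we can fix $N$ such that $J(x)\one_{|x|\le N}$ is irreducible and has critical value below $\beta$. For $L\ge N$ let $\cC^L$ be the infinite cluster of $\omega_{\le L}$. For $x\in\Z^d$ let $\tilde x$ be the point of $\cC^N$ closest to $x$. Here we break ties with i.i.d.\ uniform labels, which preserves invariance under translations and under $x\mapsto-x$.

\begin{lemma}\label{lem:input}
There is a constant $A_0\ge1$ such that for all $k\ge1$, $L>N$ and $x,y\in\Z^d$:
\begin{enumerate}
\item[(i)] $\p(|\tilde x-x|>k)\le Ce^{-k^c}$;
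\item[(ii)] $\p\big(x,y\in\cC^N,\ D(x,y;\omega_{\le N})>A_0(|x-y|+k)\big)\le Ce^{-k^c}$;
\item[(iii)] the probability that the cluster of $x$ in $\omega_{\le L}$ has at least $k$ vertices, and yet $D(x,\cC^N;\omega_{\le L})>k$, is at most $CL^de^{-k^c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are the finite-range estimates recorded in \cite[Section 3.1 and Theorem 3.1]{B}; part (ii) goes back to \cite{AP,CT}. For (iii) we use \cite[Claim 3.6]{B}. It says that for large $k$, outside an event of probability $e^{-\sqrt k}$, if the graph ball of radius $k$ around $x$ in $\omega_{\le L}$ has at least $k$ vertices, then it contains a set of at least $k^{1/(4d)}$ vertices that is connected in $\omega_{\le N}$. This set lies in $x+B_{kL}$. The sizes of finite clusters of $\omega_{\le N}$ have stretched exponential tails \cite{KZ}, so a union bound gives (iii).
\end{proof}

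For $r\ge r_0$, give each edge the weight
\[
\tau_r(e)=1+r^{-\zeta}+A_1|e|\min\{|e|/r,1\},
\]
where the constant $A_1\ge1$ is chosen in Section \ref{sec:conc}. Let $\tau_r(\gamma)=\sum_{e\in\gamma}\tau_r(e)$, and let $T_r(x,y)$ be the least weight of an open path from $\tilde x$ to $\tilde y$. The case $r=\infty$ is $T(x,y)=D(\tilde x,\tilde y)$. These are stationary pseudometrics, and they decrease in $r$. Edges of length at most $N$ have weight at most $3$, so Lemma \ref{lem:input} gives
\begin{equation}\label{eq:Ttail}
\p\big(T_r(x,y)>C(|x-y|+k)\big)\le Ce^{-k^c},\qquad\E\,T_r(x,y)^2\le C|x-y|^2 .
\end{equation}
By the subadditive ergodic theorem there are norms $\mu_r$ such that $T_r(\mz,\lfloor nv\rfloor)/n\to\mu_r(v)$ in $L_1$ for all $v\in\R^d$, and $\E\,T_r(\mz,x)\ge\mu_r(x)$ for $x\in\Z^d$. By the shape theorem, $\mu_\infty=\mu$.

For $p\in\cB^*$, which we often omit from the notation, define
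\[
G_r(x,y)=T_r(x,y)-p\cdot(y-x),\qquad g_r(x)=\E\,G_r(\mz,x),\qquad\nu_r(x)=\mu_r(x)-p\cdot x .
\]
Then $G_r$ satisfies the triangle inequality, $g_r$ is subadditive, $\nu_r$ is sublinear, and $0\le\nu_r(x)\le g_r(x)\le C|x|$ on $\Z^d$. For $r_0\le u\le r$ we have $\tau_r\ge1+\frac ur(\tau_u-1)$, and therefore $\mu_r\ge(1-\frac ur)\mu+\frac ur\mu_u$. Also $\mu_r\ge(1+r^{-\zeta})\mu$. It follows that
\begin{equation}\label{eq:nu}
\nu_r\le\nu_u\le\frac ru\,\nu_r,\qquad cr^{-\zeta}|x|\le\nu_r(x)\le C|x| .
\end{equation}
The central objects are
\[
K_r=K_r(p)=\{x\in\R^d:\nu_r(x)\le r\},\qquad U_r(p)=r^{-\alpha}\vol K_r(p).
\]
One may think of $K_r$ as the set of displacements that waste at most $r$ steps relative to $p$, and of $U_r(p)$ as the expected number of edges of length about $r$ that start there. By \eqref{eq:nu}, $K_r$ is a convex body and
\begin{equation}\label{eq:K}
\Big(\frac ur\Big)^2K_r\subset K_u\subset\frac ur\,K_r,\qquad[-cr,cr]^d\subset K_r\subset[-Cr^{1+\zeta},Cr^{1+\zeta}]^d .
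\end{equation}
Let $\bar z_r$ be the centroid of $K_r$, and let $z_r$ be a lattice point closest to it. The classical inclusion $\bar z_r-K_r\subset d(K_r-\bar z_r)$ gives $\bar z_r+\frac1{d+1}(K_r-K_r)\subset K_r$. Put $d_*=5(d+1)$ and $E_r=(K_r-K_r)/d_*$. The symmetric bodies $E_r$ also satisfy \eqref{eq:K}, and
\begin{equation}\label{eq:E}
z_r+4E_r\subset K_r\subset d_*E_r .
\end{equation}
Maxima over such bodies are always taken over lattice points.

\begin{proposition}\label{prop:conc}
There is $c_0>0$ such that the following holds for $r\ge r_0$ and $p\in\cB^*$.
\begin{enumerate}
\item[(a)] Let $\cX,\cX'\subset B_{r^5}$ be nonempty. Let $S$ be the minimum of $\tau_r(\gamma)-p\cdot\vec\gamma$ over open paths $\gamma$ in $B_{r^5}$ from $\cX$ to $\cX'$, with $\min\emptyset=\infty$. Then
\[
\E\,e^{-c_0S/r}\le C\exp\Big(-\frac{c_0}r\,\E\min_{x\in\cX,\,x'\in\cX'}G_{4r}(x,x')\Big).
\]
\item[(b)] If $|x-y|\le r^3$, then $\p\big(T_{4r}(x,y)>\E\,T_r(x,y)+Cr\log r\big)\le3r^{-100d}$.
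\item[(c)] For any $q\le r^{10d}$ pairs with $|x_i-y_i|\le r^3$,
\[
\E\max_{i\le q}\big(T_{4r}(x_i,y_i)-\E\,T_r(x_i,y_i)\big)\le Cr\log(2q).
\]
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:mean}
For $r\ge r_0$ and $p\in\cB^*$,
\[
\E\max_{x\in E_r}G_{4r}(-z_r,x)=\E\max_{x\in E_r}G_{4r}(x,z_r)\le Cr .
\]
\end{proposition}

The equality here is the symmetry $x\mapsto-x$. We will combine Proposition \ref{prop:conc}(a) with the following standard form of the BK inequality \cite{BK}, see \cite[(4.13)]{K86} and \cite{A93}. Take finitely many finite families of paths, give each path a deterministic cost, and let $S_i$ be the least cost of an open path in the $i$-th family. The probability that there are edge-disjoint open paths, one from each family, of total cost at most $h$, is at most the probability that independent copies of the $S_i$ sum to at most $h$. In particular it is at most $e^{\lambda h}\prod_i\E\,e^{-\lambda S_i}$ for every $\lambda>0$.

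\section{The proof of Theorem \ref{theo:rate}}\label{sec:rate}

\subsection{Long edges on paths}

An \textbf{$n$-path} is a self-avoiding open path that starts in $B_n$ and has at most $n$ edges. The letter $m$ ranges over $1,2,4,\dots$. For a path $\gamma$ and a sequence $y=(y_m)$, define
\[
Y_m=Y_m(\gamma)=m\cdot\#\{e\in\gamma:|e|\ge m\},\qquad\Pi y(r)=\sum_my_m\min\{m/r,1\}.
\]
Then
\begin{equation}\label{eq:penalty}
\tau_r(\gamma)\le(1+r^{-\zeta})\#\gamma+C\,\Pi Y(r).
\end{equation}
We start with a crude count, of the kind used for greedy lattice animals \cite{Ma}.

\begin{lemma}\label{lem:crude}
Almost surely, the following holds for all large $n$. No open edge that meets $B_n$ is longer than $n^{d/\alpha}\log n$. Every $n$-path satisfies $\sum_{e\in\gamma}|e|\le Cn$ and, for all $m_1\ge1$,
\[
\sum_{m\ge m_1}Y_m\le Cnm_1^{-\rho}+Cn^{d/\alpha}\log^2n .
\]
\end{lemma}

\begin{proof}
The first claim follows from the Borel--Cantelli lemma along powers of two, since $\alpha>1$.

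Let $R\ge m$ be a power of two, and let $k=\lceil C'(Rm^{-\alpha/d}+\log R)\rceil$. Suppose that a self-avoiding open path from $B_R$, of total length at most $R$, has $k$ edges of length at least $m$. Then $k\le R$, and there are distinct open edges $\{x_i,y_i\}$, $i\le k$, of length at least $m$ with $\sum_i|x_i-y_{i-1}|\le2R$, where $y_0=\mz$. The expected number of such sequences is at most
\[
e^{2k}\Big(Cm^{-\alpha}\sum_{z\in\Z^d}e^{-k|z|/R}\Big)^k\le\big(Cm^{-\alpha}(R/k)^d\big)^k\le e^{-k}
\]
if $C'$ is large. So almost surely, for large $R$, every self-avoiding open path from $B_R$ of total length at most $R$ has $Y_m\le C(Rm^{-\rho}+m\log R)$ for all $m$. With the first claim this gives
\[
\sum_{m\ge m_1}Y_m\le CRm_1^{-\rho}+CR^{d/\alpha}\log^2R .
\]
For a large constant $m_1$, a power of two, it follows that $\sum_e|e|\le m_1\#\gamma+R/4$. Given an $n$-path, let $R$ be the least power of two that is at least $\max\{n,\sum_e|e|\}$. Then $\sum_e|e|\le2m_1n$, so $R\le Cn$, and the lemma follows.
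\end{proof}

The next lemma says that long edges are expensive to collect when $U_m(p)$ is small.

\begin{lemma}\label{lem:few}
There is a constant $C_1$ such that for every $\eps>0$ there is $\eta(\eps)>0$ with the following property. Almost surely, for all large $n$, all $r_0\le m\le n$, all $p\in\cB^*$ with $U_m(p)\le\eta(\eps)$, and all $n$-paths $\gamma$,
\[
\eps^{-1}Y_m\le\#\gamma-p\cdot\vec\gamma+C_1\big(m^{-\zeta}\#\gamma+\Pi Y(m)+m\log n\big).
\]
\end{lemma}

\begin{proof}
Fix $m$, $p$ and the starting point. Delete from $\gamma$ its $k=Y_m/m$ edges of length at least $m$. Cut each remaining stretch into \emph{full} pieces of $m^3$ edges, followed by one piece with fewer, possibly zero, edges. Each piece stays within distance $m^4$ of its start. Let $j\le\#\gamma/m^3$ be the number of full pieces.

Let $S(x,y)$ be the variable in Proposition \ref{prop:conc}(a) for $r=m$, the sets $\{x\},\{y\}$, and the box centered at $x$. Since $g_{4m}\ge\nu_m/4$ and $\nu_m$ is Lipschitz,
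\[
Z:=\sum_y\E\,e^{-c_0S(x,y)/m}\le C\int_{\R^d}e^{-c_0\nu_m(y)/(4m)}dy\le C\vol K_m\le C\min\{\eta m^\alpha,m^{2d}\}.
\]
The skeleton of $\gamma$ records the deleted edges, the endpoints of the pieces $\pi$, and which pieces are full. Consider the event that some $\gamma$ with a given skeleton satisfies
\begin{equation}\label{eq:skel}
\frac{c_0}m\sum_\pi\big(\tau_m(\pi)-p\cdot\vec\pi\big)+mj-\frac{c_0k}\eps\le-h .
\end{equation}
By the BK inequality, its probability is at most $e^{-h-mj+c_0k/\eps}$ times the product of $\E\,e^{-c_0S/m}$ over the pieces and of the probabilities that the deleted edges are open.

A skeleton is a word in the two letters ``full piece'' and ``shorter piece followed by a deleted edge'', followed by one last piece. After summing over endpoints, the two letters contribute $Ze^{-m}\le1/4$ and $CZm^{-\alpha}e^{c_0/\eps}\le1/4$, provided $\eta$ is small. So the probability that \eqref{eq:skel} holds for some $\gamma$ is at most $2Ze^{-h}$.

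Take $h=C\log n$. Take a union bound over the starting point, over $m$, and over a $1/n$-net of $\{p\in\cB^*:U_m(p)\le\eta\}$ with at most $Cn^d$ points. Almost surely, for large $n$, \eqref{eq:skel} fails in all these cases. Now multiply by $m/c_0$ and use \eqref{eq:penalty}. The deleted edges have total length at most $C\Pi Y(m)$, and $m^2j\le m^{-\zeta}\#\gamma$. This gives the claim for $p$ in the net. It extends to all $p$ because $|\vec\gamma|\le Cn$.
\end{proof}

\subsection{Summing over the scales}

Let $\sigma=\min\{\rho,\zeta\}$. Call $\phi:[1,\infty)\to(0,\infty)$ \textbf{regular} if $r^\zeta\phi(r)$ is nondecreasing and $r^\sigma\phi(r)$ is nonincreasing. Summing two geometric series gives $\Pi\phi\le C_0\phi$ for all regular $\phi$, and in particular for $r^{-\sigma}$. By iteration, for nonnegative $y$ and regular $\phi$,
\begin{equation}\label{eq:boot}
y_m=O(m^{-\sigma})\ \text{ and }\ y_m\le\frac{\Pi y(m)}{2C_0}+\phi(m)\text{ for all }m
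\quad\Longrightarrow\quad y_m\le2\phi(m)\text{ for all }m .
\end{equation}
Fix $\eps_0$, the reciprocal of an integer, with $\eps_0C_1\le1/(2C_0)$.

For $p\in\partial\cB^*$ and $0<\delta\le1$, we measure the caps of $\cB_\mu$ by
\[
\Sigma(p,\delta)=\{x\in\R^d:p\cdot x=1,\ \mu(x)\le1+\delta\},\qquad V(\delta)=\sup_{p\in\partial\cB^*}\vol_{d-1}\Sigma(p,\delta).
\]
The function $V$ is nondecreasing and bounded. Choose $v$ with $p\cdot v=\mu(v)=1$. If $\mu(x)\le1$ and $\mu(x)-p\cdot x\le2\delta$, then $x+(3-p\cdot x)v\in3\Sigma(p,\delta)$. Hence
\begin{equation}\label{eq:cone}
\vol\{x:\mu(x)\le1,\ \mu(x)-p\cdot x\le2\delta\}\le CV(\delta).
\end{equation}
Points of $K_m((1-\delta)p)$ satisfy $\delta\mu(x)\le m$ and $\mu(x)-p\cdot x\le2m$. Therefore
\[
U_m\big((1-\delta)p\big)\le C(m^{-\rho}/\delta)^dV(\delta).
\]
Call a regular function $\phi$ \textbf{admissible} if $\phi(m)\ge m^{-\zeta}$ for all $m$, and
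\[
\big(m^{-\rho}/\phi(m)\big)^dV(\phi(m))\le c_1\qquad\text{whenever }\phi(m)\le1 .
\]
Here $c_1>0$ is chosen so that this inequality implies $U_m((1-\phi(m))p)\le\eta(\eps_0)$ for all $p\in\partial\cB^*$ and $m\ge r_0$.

\begin{lemma}\label{lem:dir}
For every $v$ with $\mu(v)=1$ there are numbers $y_m=y_m(v)\in[0,Cm^{-\rho}]$ with the following properties.
\begin{enumerate}
\item[(a)] $\mu_r(v)-1\le C(r^{-\zeta}+\Pi y(r))$ for $r\ge r_0$.
\item[(b)] If $1/\eps$ is a positive integer, $m\ge r_0$, $p\in\cB^*$ and $U_m(p)\le\eta(\eps)$, then
\[
y_m\le\eps\big(1-p\cdot v+C_1m^{-\zeta}+C_1\Pi y(m)\big).
\]
\item[(c)] If $\phi$ is admissible, then $y_m\le C\phi(m)$ and $\mu_r(v)-1\le C\phi(r)$ for all $m$ and all $r\ge r_0$. The constant does not depend on $\phi$ or $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_n$ be a geodesic realizing $T(\mz,\lfloor nv\rfloor)$. Almost surely along a subsequence, $\#\gamma_n/n\to1$, $\vec\gamma_n/n\to v$, and $T_m(\mz,\lfloor nv\rfloor)/n\to\mu_m(v)$ for all $m\ge r_0$. Fix a configuration for which this holds, together with the conclusions of Lemmas \ref{lem:crude} and \ref{lem:few} for the countably many $\eps$. Eventually $\gamma_n$ is a $2n$-path.

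Put $y_m=\limsup Y_m(\gamma_n)/n$ along the subsequence. Lemma \ref{lem:crude} gives $y_m\le Cm^{-\rho}$ and $\limsup\Pi Y(r)/n\le\Pi y(r)$. Part (a) now follows from \eqref{eq:penalty}, first for powers of two and then by monotonicity. Part (b) follows from Lemma \ref{lem:few}.

For (c), let $p$ support $v$. If $m\ge r_0$ and $\phi(m)\le1$, apply (b) to $\eps_0$ and $(1-\phi(m))p$. This gives $y_m\le\Pi y(m)/(2C_0)+C\phi(m)$. For all other $m$ we have $y_m\le C\le C'\phi(m)$. Conclude by \eqref{eq:boot} and (a).
\end{proof}

\subsection{Uniform bounds}

\begin{proposition}\label{prop:unif}
Suppose that $V(\delta)\le C\delta^\kappa$ for some $\kappa\in[0,1]$, and let $a=\min\{\zeta,\rho d/(d-\kappa)\}$. Almost surely, the following holds for all large $n$.
\begin{enumerate}
\item[(a)] $T(x,y)\le\mu(y-x)+Cn^{1/(1+a)}\log n$ for all $x,y\in B_n$.
\item[(b)] For all $R\ge n^{1/(1+a)}$, every $n$-path with no edge longer than $R$ satisfies $\#\gamma\ge\mu(\vec\gamma)-CR\log n$.
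\end{enumerate}
\end{proposition}

\begin{proof}
The function $C'r^{-a}$ is admissible for a large constant $C'$.

(a) Let $p\in\partial\cB^*$ support $v$, where $\mu(v)=1$. By Lemma \ref{lem:dir}(c), $cr^{1+a}v\in K_r(p)$. Hence $\bar z_r-\frac c{d+1}r^{1+a}v\in K_r(p)$. Since $p\cdot x\ge-r$ on $K_r(p)$, we obtain
\[
p\cdot\bar z_r(p)\ge cr^{1+a}-r .
\]
Let $z\in B_{2n}$ with $|z|>\sup_p|\bar z_{r_0}(p)|$, and let $r_1=C''n^{1/(1+a)}$ with $C''$ large. By \eqref{eq:nu}, $\bar z_r(p)-z$ is continuous in $(r,p)\in[r_0,r_1]\times\partial\cB^*$. At $r=r_0$ it is null-homotopic as a map from $\partial\cB^*$ to $\R^d\setminus\{\mz\}$. At $r=r_1$ its inner product with $p$ is positive, so it is homotopic to the inclusion of $\partial\cB^*$. It must therefore vanish somewhere, and $z=z_r(p)$ for some $r\le r_1$ and some $p$. Proposition \ref{prop:mean} gives
\[
\E\,T_{4r_1}(\mz,z)\le\E\,T_{4r}(-z,\mz)\le p\cdot z+Cr\le\mu(z)+Cr_1 .
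\]
For the remaining, bounded, values of $z$ this estimate follows from \eqref{eq:Ttail}. Now apply Proposition \ref{prop:conc}(b) at scale $4r_1\ge\sqrt n$, a union bound, and the Borel--Cantelli lemma.

(b) We may assume that $R\le n$ is a power of two and that $\#\gamma<\mu(\vec\gamma)$. Let $p$ support $\vec\gamma$, and put
\[
y_m=Y_m/n,\qquad\phi(m)=\frac{R\log n}n\Big(\frac Rm\Big)^a .
\]
Then $\phi$ is regular, $\phi(m)\ge m^{-a}$, and $\phi(m)\ge m\log n/n$ for $m\le R$. Let $m_0\ge r_0$ be a constant with $C'm_0^{-a}\le1$. For $m_0\le m\le R$, Lemma \ref{lem:few} applies to $(1-C'm^{-a})p$ and gives
\begin{equation}\label{eq:fin}
\eps_0^{-1}y_m\le\frac{\#\gamma-\mu(\vec\gamma)}n+C_1\Pi y(m)+C\phi(m).
\end{equation}
For $m<m_0$ we have $y_m\le m_0\le C\phi(m)$, and for $m>R$ we have $y_m=0$. Thus \eqref{eq:boot} yields $\Pi y\le C\phi$. Inserting this into \eqref{eq:fin} with $m=R$ gives $\mu(\vec\gamma)-\#\gamma\le Cn\phi(R)=CR\log n$.
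\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:rate}]
We use Proposition \ref{prop:unif} with $\kappa=0$, so that $\frac1{1+a}=\max\{\frac d\alpha,\frac1{1+\zeta}\}$. Let $n$ be a large constant times $t$, let $R=n^{1/(1+a)}\log^2n$, and let $k$ be a large power of $\log n$. The following statements hold almost surely for large $t$.

By Lemma \ref{lem:crude}, no open edge that meets $B_{Cn}$ is longer than $R$. By Lemma \ref{lem:input}(i), $|\hat x-x|\le k$ on $t\cB_\mu$. Every $z\in\cC_\infty\cap2t\cB_\mu$ starts an infinite self-avoiding open path, whose first $k$ edges have length at most $R$. So by Lemma \ref{lem:input}(iii) with $L=n$, it is joined by at most $k$ open edges to some $z'\in\cC^N$, and $|z-z'|\le kR$. Proposition \ref{prop:unif}(a) gives
\[
D(\hat\mz,z)\le D(\hat\mz,\tilde\mz)+T(\mz,z')+k\le\mu(z)+CkR .
\]
In particular a geodesic from $\hat\mz$ to $z$ is an $n$-path, and part (b) gives $D(\hat\mz,z)\ge\mu(z)-CkR$. Hence $\Delta_t\le CkR$. The shape theorem gives $\hat B_t\subset2t\cB_\mu$, so $R_t^\pm\le\Delta_{2t}$. Taking $\zeta$ close to $1$ proves the upper bound.

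Now let $J(x)\simeq\|x\|^{-s}$. Let $\mathcal E_j(h)$ be the event that there is an open edge $\{x,y\}$ with
\[
x\in\cC^N,\qquad2^{j-1}<\mu(x)<\mu(x)+h<\mu(y)\le2^j .
\]
On this event $\Delta_{2^j}\ge(h-1)/2$. By the ergodic theorem, for large $j$ at least $c2^{jd}$ points $x\in\cC^N$ satisfy $0.6<2^{-j}\mu(x)<0.9$. If $C\le h\le c2^j$, each of them has at least $ch^d$ suitable partners $y$ at distance of order $h$. Thus
\begin{equation}\label{eq:lower}
\p\big(\mathcal E_j(h)\mid\omega_{\le N}\big)\ge1-\exp\big(-c2^{jd}h^{-\alpha}\big).
\end{equation}
Taking $h=2^{j(d/\alpha-\eps/2)}$ with $\eps$ small, the lower bound follows from the Borel--Cantelli lemma and the monotonicity of $\Delta_t$.
\end{proof}

\section{The proof of Theorem \ref{theo:sharp}}\label{sec:sharp}

In this section $J(x)\simeq\|x\|^{-s}$ and $2d<s<3d$. Thus $\rho<1$, and we fix $\zeta\in(\rho,1)$.

\subsection{The caps of the limit shape are small}

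If $K_r(p)$ contained many long edges, one could use them to travel faster than $\mu$ allows. This gives the following bound.

\begin{lemma}\label{lem:vol}
We have $U_r(p)\le C$ for all $p\in\partial\cB^*$ and $r\ge r_0$.
\end{lemma}

\begin{proof}
We may assume that $r$ is large. Let $p$ support $v$, where $\mu(v)=1$. For constants $M$ and $\eps$ chosen below, let $R=Mr$ and $\xi=\lfloor Rv\rfloor$. Call a pair $(x,y)$ of lattice points a candidate if $x\in E_r$ and $|y-x-\xi|\le\eps R$. Let $\mathcal A$ be the event that some candidate satisfies $x,y\in\cC^N$ and $x\sim y$. For every lattice point $x\in E_r$,
\[
G_\infty(-z_r,\xi+z_r)\le G_{4r}(-z_r,x)+T(x,x+\xi)-p\cdot\xi+G_{4r}(x+\xi,\xi+z_r).
\]
On $\mathcal A$ we take $x$ from a successful candidate, so that $T(x,x+\xi)\le1+T(y,x+\xi)$. By \eqref{eq:Ttail}, the maximum of $T(y,x+\xi)$ over all candidates has mean at most $C\eps R$. On $\mathcal A^c$ we take $x=\mz$. Proposition \ref{prop:mean} and the Cauchy--Schwarz inequality give
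\[
0\le\E\,G_\infty(-z_r,\xi+z_r)\le Cr+C\eps R+CR\,\p(\mathcal A^c)^{1/2}-R .
\]
Fixing $\eps$ small and $M$ large, we get $\p(\mathcal A^c)\ge c$.

By mixing, the fraction of points of a finite set $F$ that lie in $\cC^N$ tends to $\p(\mz\in\cC^N)>0$ in $L_2$ as $\#F\to\infty$, uniformly in $F$. Apply this to $E_r\cap\Z^d$, which has at least $c\vol K_r$ points, and to the boxes $x+\xi+B_{\eps R}$. With probability $1-o(1)$, at least $cr^d\vol K_r$ candidates have both points in $\cC^N$. Given $\omega_{\le N}$, the corresponding edges are open independently, each with probability at least $cr^{-s}$. Thus $\p(\mathcal A^c)\le o(1)+e^{-cU_r(p)}$, and the lemma follows.
\end{proof}

The idea of the next proof is that a geodesic aimed at the rim of a nearly flat cap meets few long edges. This makes $K_r$ too large for Lemma \ref{lem:vol}. The tilting step is modeled on Caffarelli's localization argument for the Monge--Amp\`ere equation \cite{Ca}.

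\begin{proposition}\label{prop:caps}
There is $\kappa>0$ such that $V(\delta)\le C\delta^\kappa$ for $0<\delta\le1$.
\end{proposition}

\begin{proof}
We choose a large integer $M$, then a small $\kappa$, and then a small $\delta$. The constants $c,C$ depend on none of them.

Suppose that $V(\delta)\delta^{-\kappa}$ is unbounded, and consider its record values along $\delta=2^{-j}$. They provide arbitrarily small $\delta$ with
\[
V(\delta)\ge\delta^\kappa,\qquad V(2\delta)\le2^\kappa V(\delta),\qquad V(t)\le2V(\delta)\max\{1,t/\delta\}^\kappa\quad(0<t\le1).
\]
Define $r$ by $r^{-\rho}V(\delta)^{1/d}=M\delta$. For $\kappa$ so small that $(1-\kappa/d)\zeta>\rho$, and for small $\delta$, we have $r\ge Mr_0$ and $r^{-\zeta}\le\delta$.

\emph{Step 1: a bound in all directions.} Let
\[
\phi(m)=C_2M\delta\max\{(r/m)^\zeta,(r/m)^\rho\},
\]
where $C_2\ge1$ satisfies $4C_2^{-d}\le c_1$. This function is regular and at least $m^{-\zeta}$. Take $\kappa\le\zeta-\rho$ with $(C_2M)^\kappa\le2$. If $\phi(m)\le1$, then
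\[
\Big(\frac{m^{-\rho}}{\phi(m)}\Big)^dV(\phi(m))\le C_2^{-d}\min\Big\{1,\frac mr\Big\}^{d(\zeta-\rho)}\cdot2(C_2M)^\kappa\max\Big\{1,\frac rm\Big\}^\kappa\le c_1 .
\]
So $\phi$ is admissible. By Lemma \ref{lem:dir}(c), for all $v$ with $\mu(v)=1$,
\begin{equation}\label{eq:global}
y_m(v)\le C\phi(m),\qquad\mu_u(v)-1\le C\phi(u)\quad(u\ge r_0).
\end{equation}

\emph{Step 2: tilting.} Choose $p_0\in\partial\cB^*$ such that $\Sigma_1=\Sigma(p_0,\delta)$ has volume at least $2^{-\kappa}V(\delta)$. Then $\Sigma_2=\Sigma(p_0,2\delta)$ has volume at most $4^\kappa\vol_{d-1}\Sigma_1$. Let $q$ be a linear functional whose range on $\Sigma_1$ is $[-1,0]$, and take $x_0,x'\in\Sigma_1$ with $q\cdot x_0=0$ and $q\cdot x'=-1$. Let $h>0$ be the maximum of $q$ on $\Sigma_2$, attained at $x_1$. The image of $\Sigma_1$ under the homothety with center $x_1$ and ratio $h/(1+h)$ lies in $\Sigma_2\cap\{q\ge0\}$. Therefore
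\[
\Big(\frac h{1+h}\Big)^{d-1}\le4^\kappa-1,
\]
so $h$ is as small as we like when $\kappa$ is small.

The set $\{x:p_0\cdot x=1,\ q\cdot x\ge h\}$ does not meet $\{\mu<1+2\delta\}$. By separation, some $p'\in\cB^*$ is at least $1+2\delta$ on this set, and equality holds at $x_1$. So for some $\lambda\ge0$,
\[
p'\cdot x=1+2\delta+\lambda(q\cdot x-h)\qquad\text{whenever }p_0\cdot x=1 .
\]
Since $p'\cdot x_0\le1+\delta$, we have $\lambda h\ge\delta$. Hence $p_1=p_0+\frac\delta{\lambda h}(p'-p_0)$ belongs to $\cB^*$. It satisfies
\[
p_1\cdot x_0\ge1-\delta,\qquad(p_0-p_1)\cdot x'\ge\frac\delta h-\delta\ge\frac\delta{2h}.
\]
Let $p=(p_0+p_1)/2$. The function $\nu_m$ for $p$ is the average of the nonnegative functions $\nu_m$ for $p_0$ and $p_1$. Therefore
\[
K_m(p)\subset2K_m(p_0)\cap\{x:|(p_0-p_1)\cdot x|\le2m\}.
\]
Let $m\ge r/M$. By \eqref{eq:global}, $\mu_m(x')-p_0\cdot x'\le CM^2\delta$. So the range of $p_0-p_1$ on $K_m(p_0)$ has length at least $cm/(M^2h)$. A slab of relative width $w$ contains at most a fraction $dw$ of the volume of a convex body. With Lemma \ref{lem:vol} we conclude that, for small $\kappa$,
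\[
U_m(p)\le CM^2h\,U_m(p_0)\le CM^2h\le\eta(1/M).
\]

\emph{Step 3: the contradiction.} Let $v=x_0/\mu(x_0)$, so that $1-p\cdot v\le2\delta$. For $r/M\le m\le rM$ we have $\delta\le\phi(m)$, so Lemma \ref{lem:dir}(b) and \eqref{eq:global} give $y_m(v)\le C\phi(m)/M$. Using \eqref{eq:global} for the other $m$, we obtain
\[
\Pi y(r)\le C\phi(r)\big(M^{-1}+M^{-(1-\zeta)}+M^{-\rho}\big)\le CM^{1-b}\delta,\qquad b=\min\{1-\zeta,\rho\}.
\]
By Lemma \ref{lem:dir}(a), $\mu_r(x_0)-p_0\cdot x_0\le CM^{1-b}\delta$. By \eqref{eq:global}, $\mu_r(x)-p_0\cdot x\le CM\delta$ for all $x\in\Sigma_1$. So $K_r(p_0)$ contains the cone with base $\frac r{CM\delta}\Sigma_1$ and apex $\frac{rM^b}{CM\delta}x_0$. Its volume is at least
\[
c(M^b-1)\Big(\frac r{M\delta}\Big)^dV(\delta)=c(M^b-1)r^\alpha .
\]
For large $M$ this contradicts Lemma \ref{lem:vol}.
\end{proof}

\subsection{The error comes from a single edge}

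By Proposition \ref{prop:caps}, we can apply Proposition \ref{prop:unif} with some $a>\rho$, that is, with $1/(1+a)<d/\alpha$. Let $\eps>0$ be small, with $d/\alpha-\eps>1/(1+a)$, and put $r=t^{d/\alpha-\eps}$. Call an open edge \textbf{big} if it is longer than $r$.

Let $Z_t$ be the maximum of $|\mu(y)-\mu(x)|$ over big edges $\{x,y\}\subset t\cB_\mu$ with at least one endpoint in $\cC^r$. Let $Z_t'$ be the same maximum over those with both endpoints in $\cC^r$. An empty maximum is $0$.

\begin{proposition}\label{prop:single}
If $\eps$ is small enough, then with probability tending to one, and almost surely for all large $t$ of the form $2^j$,
\[
|\Delta_t-Z_t|+|M_t-Z_t|+|R_t^+-Z_t'|+R_t^-\le r(\log t)^C .
\]
\end{proposition}

\begin{proof}
Write $D(z)=D(\hat\mz,z)$ and $\ell=t^{(1+d/\alpha)/2}$. Almost surely for large $t$, we have $\hat\mz\in\cC^r$ and, by Theorem \ref{theo:rate}, $\Delta_{3t}=o(\ell)$ and $\hat B_t\subset2t\cB_\mu$. By Lemma \ref{lem:crude} we can choose $n$, a large constant times $t$, such that $B_n$ contains the lattice points of $5t\cB_\mu$ and all geodesics from $\hat\mz$ to $\cC_\infty\cap3t\cB_\mu$, and such that these geodesics are $n$-paths. We assume the conclusions of Proposition \ref{prop:unif} for $2n$.

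Let $k$ be a large power of $\log t$. For small $\eps$, the following hold with probability $1-O(t^{-c})$.
\begin{enumerate}
\item[(E1)] At most $t^{2\alpha\eps}$ big edges meet $B_n$, and none of them is longer than $t^{d/\alpha+\eps}$.
\item[(E2)] No endpoint $x$ of a big edge satisfies $|\mu(x)-t|\le\ell$.
\item[(E3)] If $x,x'\in B_n$ are endpoints of two different big edges, then $\mu(x)+\mu(x'-x)\ge\mu(x')+\ell$. In particular $|x-x'|\ge c\ell$.
\item[(E4)] Every $x\in B_n$ has $|\tilde x-x|\le k$. If its cluster in $\omega_{\le r}$ has at least $k$ vertices, then $D(x,\cC^N;\omega_{\le r})\le k$.
\end{enumerate}
Indeed, (E1) and (E2) are first moment bounds, using $t^dr^{-\alpha}=t^{\alpha\eps}$, and (E4) is Lemma \ref{lem:input}. For (E3), fix $x'$ and let $p$ support it. A point $x$ that violates the inequality has $\mu(x)-p\cdot x\le\ell$. By \eqref{eq:cone} and Proposition \ref{prop:caps}, $B_n$ contains at most $Ct^d(\ell/t)^\kappa$ such points. So the expected number of violations is at most $Ct^{2\alpha\eps}(\ell/t)^\kappa$.

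We take $\eps$ so small that the bound in (E1) on the total length of the big edges is $o(\ell)$. Then (E2) shows that every big edge that meets $B_n$ has either both endpoints in $(t-\ell)\cB_\mu$, or both outside $(t+\ell)\cB_\mu$. Below, $\lesssim$ and $\gtrsim$ denote inequalities up to an additive error $r(\log t)^C$. We need three facts.

\emph{Fact 1. For $x,y\in\cC^r\cap B_n$ we have $D(x,y)\lesssim\mu(y-x)$ and $D(x)\lesssim\mu(x)$.} This follows from (E4) and Proposition \ref{prop:unif}(a).

\emph{Fact 2. A big edge of $\cC_\infty$ that meets $4t\cB_\mu$ has an endpoint in $\cC^r$.} Some endpoint starts an infinite self-avoiding open path that avoids the edge. By (E3) the first $k$ edges of this path are not big, so (E4) applies.

As a consequence, if $z\in\cC_\infty\cap3t\cB_\mu$ is not in $\cC^r$, then its cluster in $\omega_{\le r}$ has fewer than $k$ vertices and contains an endpoint $y$ of a big edge $\{x,y\}$ with $x\in\cC^r$. In this case
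\begin{equation}\label{eq:dead}
|z-y|\le kr,\qquad D(z)\lesssim\mu(x).
\end{equation}

\emph{Fact 3. A geodesic from $\hat\mz$ to $z\in\cC_\infty\cap3t\cB_\mu$ uses at most one big edge. If it uses none, then $D(z)\gtrsim\mu(z)$. If it crosses a big edge from $x$ to $y$, then $x\in\cC^r$ and}
\begin{equation}\label{eq:one}
D(z)\gtrsim\mu(x)+\mu(z-y)\ge\mu(z)-(\mu(y)-\mu(x)).
\end{equation}
To see this, apply Proposition \ref{prop:unif}(b) to the stretches between big edges. If there are $j\ge2$ big edges, entered at $x_1,\dots,x_j$, then (E1) and (E3) give
\[
D(z)\ge\mu(x_1)+\mu(x_2-x_1)+\mu(z-x_2)-o(\ell)\ge\mu(z)+\ell-o(\ell).
\]
This contradicts $\Delta_{3t}=o(\ell)$. The cases $j=0$ and $j=1$ give the stated bounds.

Fact 2 shows that $|M_t-Z_t|\le Cr$. Since $|\hat x-x|\le k+1$ on $3t\cB_\mu$, it suffices to consider points of $\cC_\infty$ in the remaining estimates.

\emph{The error $\Delta_t$.} Let $z\in\cC_\infty$ with $\mu(z)\le t+Ck$. Fact 1 and \eqref{eq:dead} give $D(z)-\mu(z)\lesssim Z_t$. Fact 3 gives $\mu(z)-D(z)\lesssim Z_t$, unless the big edge on the geodesic lies outside $(t+\ell)\cB_\mu$. In that case $D(z)\gtrsim\mu(x)\ge\mu(z)$. So $\Delta_t\lesssim Z_t$.

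Conversely, let $\{x,y\}$ be an edge that attains $Z_t$, with $D(x)\le D(y)$. A geodesic to $x$ does not use this edge. It uses no other big edge either, since \eqref{eq:one} and (E3) would give $D(x)\ge\mu(x)+\ell-o(\ell)$. So $x\in\cC^r$, and $|D(x)-\mu(x)|\lesssim0$ by Facts 1 and 3. As $|D(y)-D(x)|\le1$, we get $|D(y)-\mu(y)|\gtrsim Z_t$.

\emph{The error $R_t^-$.} Let $z\in\cC_\infty\cap t\cB_\mu$. Either $z\in\cC^r$ and $D(z)\lesssim\mu(z)$, or \eqref{eq:dead} gives $D(z)\lesssim t-\ell$. Hence $R_t^-\lesssim0$.

\emph{The error $R_t^+$.} Let $z\in\cC_\infty$ with $D(z)\le t$. If a geodesic to $z$ uses no big edge, then $\mu(z)\lesssim t$. Otherwise it crosses one big edge from $x$ to $y$. By \eqref{eq:one} we have $\mu(x)\lesssim t$, so this edge lies in $(t-\ell)\cB_\mu$. If $y\notin\cC^r$, then $|z-y|\le kr$ and $\mu(z)\le t$. If $y\in\cC^r$, then \eqref{eq:one} gives $\mu(z)\lesssim t+Z_t'$. So $R_t^+\lesssim Z_t'$.

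Conversely, let $\{x,y\}$ attain $Z_t'=\mu(y)-\mu(x)>0$. Let $z$ be the point beyond $y$ on the ray from $\mz$ through $y$ with
\[
\mu(z-y)=t-\mu(x)-r(\log t)^{C'} .
\]
Let $z'\in\cC^N$ be within distance $k+1$ of $z$. For large $C'$, Fact 1 gives $D(z')\le D(x)+1+D(y,z')\le t$. On the other hand $\mu(z')\gtrsim\mu(y)+\mu(z-y)\gtrsim t+Z_t'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
The first sentence of (a) follows from Proposition \ref{prop:single}.

Fix $\lambda>0$. Let $I_t$ be the set of pairs $(x,y)$ of lattice points in $t\cB_\mu$ with $\mu(y)-\mu(x)>\lambda t^{d/\alpha}$. For large $t$ all these pairs are at distance more than $r$, so
\[
\p\big(Z_t\le\lambda t^{d/\alpha}\mid\omega_{\le r}\big)=\exp\Big(-\beta\sum_{(x,y)\in I_t}J(y-x)\one\{x\in\cC^r\text{ or }y\in\cC^r\}\Big).
\]
The same formula holds for $Z_t'$, with ``and'' in place of ``or''. Let $W_t=\sum_{I_t}J(y-x)$. Then $c\lambda^{-\alpha}\le W_t\le C\lambda^{-\alpha}$ for large $t$, by the count that gave \eqref{eq:lower}.

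We have $\p(\mz\in\cC_\infty\setminus\cC^r)\to0$. So at an arbitrarily small cost in $L_1$, we can replace each event $\{x\in\cC^r\}$ by the translate of one fixed local event that approximates $\{\mz\in\cC_\infty\}$. After this replacement the sum has variance tending to zero, because the pairs containing any given point have total weight $O(t^{-d})$. The two points of a pair are far apart, so their local events are independent. Hence
\begin{align*}
\p(Z_t\le\lambda t^{d/\alpha})&=e^{-\beta\theta(2-\theta)W_t}+o(1),&
\p(Z_t'\le\lambda t^{d/\alpha})&=e^{-\beta\theta^2W_t}+o(1).
\end{align*}
With Proposition \ref{prop:single}, this proves the tightness in (a).

For (c), substitute $x=t\xi$ and $y-x=t^{d/\alpha}u$. The convex function $\mu$ is differentiable at almost every $\xi$, and its subgradients are continuous at such points. There $t^{-d/\alpha}(\mu(y)-\mu(x))\to\nabla\mu(\xi)\cdot u$, also after rounding $x$ and $y$ to the lattice. By dominated convergence, with the majorant $C\|u\|^{-s}\one\{\|u\|\ge c\lambda\}$,
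\[
\beta W_t\to\beta c_J\int_{\cB_\mu}\int_{\R^d}\one\{\nabla\mu(\xi)\cdot u>\lambda\}\|u\|^{-s}\,du\,d\xi=\Gamma\lambda^{-\alpha}.
\]
Now (c) follows from Proposition \ref{prop:single}.

For (b), note that the integral converges if and only if $\sum_jf(2^j)^{-\alpha}$ does. Put $h_j=\lambda2^{jd/\alpha}f(2^j)$. A first moment bound gives $\p(Z_{2^{j+1}}>h_j)\le C\lambda^{-\alpha}f(2^j)^{-\alpha}$. If the sum converges, then the Borel--Cantelli lemma, Proposition \ref{prop:single} and the monotonicity of $\Delta_t$ show that the limsup is at most $\lambda$, for every $\lambda>0$.

If the sum diverges, it still diverges when restricted to the $j$ with $f(2^j)\le j$. For large such $j$, \eqref{eq:lower} applies to $\mathcal E_j(h_j)$. These events are independent given $\omega_{\le N}$, so infinitely many of them occur. The limsup is then at least $\lambda/2$, for every $\lambda$.
\end{proof}

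\section{Proofs of the Propositions}\label{sec:props}

\subsection{Proof of Proposition \ref{prop:conc}}\label{sec:conc}

We use Talagrand's inequality in the following form.

\begin{lemma}\label{lem:tal}
Let $\omega=(\omega_e)$ be a finite family of independent Bernoulli variables, and let $f,g$ be real functions of $\omega$. Suppose that for every $\omega$ there are numbers $c_e=c_e(\omega)\ge0$ such that
\[
f(\omega')\le g(\omega)+\sum_e\big(c_e\one\{\omega_e\ne\omega_e'\}-c_e^2\big)\qquad\text{for all }\omega' .
\]
Then $\E\,e^{-g}\le e^{1-\E f}$ and $\p(f\ge\E g+t)\le e^{-t}$.
\end{lemma}

\begin{proof}
Let $\mathcal A=\{f\ge t\}$ be nonempty. Its convex distance is
\[
d_{\mathcal A}(\omega)=\sup_{\|c\|\le1}\min_{\omega'\in\mathcal A}\sum_ec_e\one\{\omega_e\ne\omega'_e\},
\]
and \cite[Theorem 4.1.1]{T} states that $\p(\mathcal A)\,\E\,e^{d_{\mathcal A}^2/4}\le1$. The assumption gives $t\le g+\|c\|d_{\mathcal A}-\|c\|^2\le g+d_{\mathcal A}^2/4$. So $\p(f\ge t)\,\E\,e^{-g}\le e^{-t}$ for all real $t$. The first claim follows by integration, and the second by Jensen's inequality.
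\end{proof}

As in \cite{GM}, we pass to a metric with artificial jumps, so that closing an edge has a controlled effect. Set
\[
\Lambda=B_{r^5},\qquad L=r^{(1-\zeta)/8},\qquad b=\lceil L^{\min\{\rho,1\}/2}\rceil,\qquad W=bL .
\]
For large $r$ we have $W^4\le r^{1-\zeta}$ and $W^dL^{-\alpha}\le r^{-c}$. Call an edge \emph{short} if $|e|\le L$, and \emph{long} otherwise. Let $k_0$ be a large constant, chosen in Step 1, and put $A=3(3A_0+2)$ and $A_1=A(2k_0+1)$. For large $r$, short edges have $\tau_r$-weight at most $3$.

A \textbf{link} is a self-avoiding path in $\Lambda$ with the following properties.
\begin{itemize}
\item It has no edge longer than $r$, no $2b$ consecutive short edges, and at most $2k_0$ long edges.
\item Either it has at least $k_0$ long edges, or it begins and ends with $b$ short edges.
\end{itemize}
A jump by $z$ costs $j(z)=A(|z|+W)\one_{z\ne\mz}$, which is a subadditive function of $z$. A \textbf{route} from $x$ to $y$ is a possibly empty sequence of edge-disjoint open links, joined to each other and to $x,y$ by jumps. For $u\in\{r,2r,4r\}$, let $F_u(x,y)$ be the least cost of a route when each link $\pi$ costs $\tau_u(\pi)$. Replacing a path $\pi$ by a jump costs at most
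\[
w(\pi)=A\Big(W+\sum_{e\in\pi}|e|\Big).
\]

\emph{Step 1: comparison with the true metric.} We first claim that for every open path $\gamma$ in $\Lambda$ from $x$ to $y$,
\begin{equation}\label{eq:comp1}
F_r(x,y)\le\tau_r(\gamma)+2A_1r .
\end{equation}
We may assume that $\gamma$ is self-avoiding. Split every maximal run of at least $2b$ short edges into at least two parts, each with between $b$ and $2b-1$ edges, and cut $\gamma$ at the splitting points. Cut every resulting piece with more than $2k_0$ long edges further, into pieces with between $k_0$ and $2k_0$ long edges. Each piece satisfies $w(\pi)\le A_1\max\{r,\max_{e\in\pi}|e|\}$. A piece that is not a link either contains an edge longer than $r$, and then $w(\pi)\le\tau_r(\pi)$, or else it is the first or the last piece, and then $w(\pi)\le A_1r$. Replacing these pieces by jumps proves \eqref{eq:comp1}.

Let $\cG$ be the event that all of the following hold.
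\begin{itemize}
\item No open link has $k_0$ or more long edges.
\item Every $x\in\Lambda$ satisfies $|\tilde x-x|\le b$. If its cluster in $\omega_{\le L}$ has at least $b$ vertices, then $D(x,\cC^N;\omega_{\le L})\le b$.
\item $D(x,y;\omega_{\le N})\le A_0(|x-y|+b)$ for all $x,y\in\cC^N\cap B_{2r^5}$.
\end{itemize}
In a link, each long edge starts within distance $2W$ of the end of the previous one. So the first condition fails with probability at most $\#\Lambda\,(CW^dL^{-\alpha})^{k_0}$. With Lemma \ref{lem:input}, we get $\p(\cG^c)\le r^{-100d}$ for a suitable constant $k_0$.

On $\cG$, every endpoint of an open link is within $b$ short open steps of $\cC^N$. So any two points $z,z'$ that are such endpoints, or are of the form $\tilde x$ with $x\in\Lambda$, are joined by a path of short open edges of weight at most $j(z'-z)$. Hence on $\cG$
\begin{equation}\label{eq:comp2}
T_{4r}(x,y)\le F_{4r}(x,y)+4AW\qquad(x,y\in\Lambda).
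\end{equation}
If $x,y\in B_{r^3}$, then $T_r(x,y)\le Cr^3$ on $\cG$. Since $|e|\le r\tau_r(e)$, an optimal path then stays in $\Lambda$, and \eqref{eq:comp1} gives $F_r(x,y)\le T_r(x,y)+Cr$. On $\cG^c$ we use $F_r(x,y)\le j(y-x)$. Thus
\begin{equation}\label{eq:comp3}
\E F_r(x,y)\le\E\,T_r(x,y)+Cr\qquad(x,y\in B_{r^3}).
\end{equation}

\emph{Step 2: concentration.} Let $F_u^*=\min_{x\in\cX,\,x'\in\cX'}\big(F_u(x,x')-p\cdot(x'-x)\big)$, which depends on finitely many edges. Let $u\in\{r,2r\}$. For each $\omega$, choose a route that attains $F_u^*(\omega)$. Put $c_e=w(\pi)$ if $e$ belongs to a link $\pi$ of this route, and $c_e=0$ otherwise. Let $Q=\sum_\pi(W^4+w(\pi)^2)$, summed over these links.

For $|e|\le r$ we have $\tau_u(e)-\tau_{2u}(e)\ge c(W^4+|e|^2)/r$. Also $w(\pi)\le C(W+\sum_{e\in\pi\text{ long}}|e|)$, and a link has at most $2k_0$ long edges. So passing from $\tau_u$ to $\tau_{2u}$ lowers the cost of the route by at least $cQ/r$. Jumping over the links that are not open in $\omega'$, we obtain
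\begin{equation}\label{eq:cert}
F_{2u}^*(\omega')\le F_u^*(\omega)+\sum_ec_e\one\{\omega_e\ne\omega_e'\}-cQ/r\qquad\text{for all }\omega' .
\end{equation}
We treat long and short edges separately, because a short edge next to a long one can have a large influence. A bar denotes conditional expectation given the short edges. Let $\lambda=c_0/r$ with $c_0$ small.

First fix the short edges. We have $\sum_{e\text{ long}}c_e^2\le2k_0Q$. So \eqref{eq:cert} shows that Lemma \ref{lem:tal} applies to $f=\lambda F_{2u}^*$ and $g=\lambda F_u^*$, as functions of the long edges, with coefficients $\lambda c_e$.

Next, use \eqref{eq:cert} for configurations with the same long edges, and average over those. This gives the same inequality for $\bar F_{2u}^*$ and $\bar F_u^*$, with $\bar c_e$ and $\bar Q$, and with the sum over short $e$. To bound $\bar c_e$, consider all sequences $f_1,\dots,f_k$ of distinct open long edges in which $f_1$ starts within distance $2W$ of $e$, and each later edge starts within distance $2W$ of the end of its predecessor. Let $X_e$ be the sum of $|f_k|$ over all these sequences. Then $c_e\le C(W+X_e)$, the variable $X_e$ depends only on the long edges, and
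\[
\E X_e\le\sum_{k\ge1}(CW^dL^{-\alpha})^{k-1}\,CW^dL^{1-\alpha}\le CL .
\]
So $\bar c_e\le CW$. A link has at most $Cb$ short edges, and therefore
\[
\sum_{e\text{ short}}\bar c_e^{\,2}\le CW\sum_{e\text{ short}}\bar c_e\le C\,\overline{\sum\nolimits_\pi W^2w(\pi)}\le C\bar Q .
\]
Thus Lemma \ref{lem:tal} also applies to $f=\lambda\bar F_{2u}^*$ and $g=\lambda\bar F_u^*$, as functions of the short edges.

Combining the long step for $u=r$ with the short step for $u=2r$ gives the first inequality below. Combining the long step for $u=2r$ with the short step for $u=r$ gives the second:
\begin{equation}\label{eq:twostep}
\E\,e^{-\lambda F_r^*}\le e^{2-\lambda\E F_{4r}^*},\qquad\p\big(F_{4r}^*\ge\E F_r^*+2t/\lambda\big)\le2e^{-t}.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:Ttail} and the Cauchy--Schwarz inequality, $\E[\one_{\cG^c}\max_{x,y\in\Lambda}T_{4r}(x,y)]\le1$. So \eqref{eq:comp2} gives
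\[
\E F_{4r}^*\ge\E\min_{x\in\cX,\,x'\in\cX'}G_{4r}(x,x')-Cr .
\]
By \eqref{eq:comp1}, $S\ge F_r^*-Cr$. Part (a) now follows from \eqref{eq:twostep}.

For (b) and (c), translate $x$ to the origin, and use \eqref{eq:twostep} with $p=\mz$ and singleton sets. With \eqref{eq:comp2} and \eqref{eq:comp3}, we find
\[
T_{4r}(x,y)-\E\,T_r(x,y)\le Cr(1+\xi)+\one_{\cG^c}T_{4r}(x,y),
\]
where $\xi\ge0$ and $\p(\xi>t)\le2e^{-t}$. This gives (b). The last term has mean at most $Cr^{3-50d}$, and the maximum of $q$ variables with the tail of $\xi$ has mean at most $C\log(2q)$. This gives (c). \qed

\subsection{Proof of Proposition \ref{prop:mean}}

The proof combines chaining with Alexander's skeleton and convex hull argument \cite{A97}, in the geometry of the bodies $E_r$. Define
\[
\Phi(r)=1+\sup_{r_0\le u\le r}\ \max_{x\in z_u+3E_u}\frac{g_u(x)}u .
\]
By \eqref{eq:K} and \eqref{eq:E}, $\Phi(r)\le Cr^\zeta$. Call a set \emph{$E$-separated} if its distinct points differ by vectors outside $E$. If $E$ is a symmetric convex body, such a set has at most $(2h+1)^d$ points in any translate of $hE$.

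\emph{Step 1: chaining.} We show that
\begin{equation}\label{eq:chain}
\E\max_{x\in E_r}G_{4r}(-z_r,x)\le Cr\,\Phi(r).
\end{equation}
For bounded $r$ this follows from \eqref{eq:Ttail}, so let $r\ge r_0^2$. Put $r_j=r/d_*^j$, and let $j_0$ be the last index with $r_j\ge\sqrt r$. Let $\cY_0=\{\mz\}$. For $1\le j\le j_0$, let $\cY_j$ be a maximal $E_{r_j}$-separated subset of $E_r\cap\Z^d$. By \eqref{eq:K}, $\#\cY_j\le e^{Cj}$.

For each lattice point $x\in E_r$, fix $y_j\in\cY_j$ with $x-y_j\in E_{r_j}$. Put $a_j=y_j-z_{r_j}$ for $j\le j_0$, and $a_{j_0+1}=x$. Then $a_0=-z_r$. Since $z_{r_{j+1}}\in K_{r_j}/d_*\subset E_{r_j}$, we have
\[
a_{j+1}-a_j\in z_{r_j}+3E_{r_j}\qquad(0\le j\le j_0).
\]
As $x$ varies, the pair $(a_j,a_{j+1})$ takes at most $Cr^{2d}\le r_j^{10d}$ values. It also takes at most $e^{C(j+1)}$ values; for $j=j_0$ this holds because $j_0+1\ge c\log r$. By Proposition \ref{prop:conc}(c),
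\[
\E\max_xG_{4r_j}(a_j,a_{j+1})\le r_j\big(\Phi(r)+C(j+1)\big).
\]
Summing over $j$ and using $G_{4r}\le G_{4r_j}$ proves \eqref{eq:chain}.

It remains to show that $\Phi$ is bounded. Let $C_3$ be a large constant, chosen below, on which the constants $C$ do not depend. Put
\[
k=\sqrt{C_3\Phi(r)},\qquad u=r/k,\qquad w=r/k^2,\qquad r'=r/d_*,\qquad\eta=d_*^{-3}.
\]
Let $r$ be so large that $w,r'\ge r_0$ and $u\ge\sqrt r$. This is possible since $\Phi(r)\le Cr^\zeta$. Let $\|\cdot\|_r$ be the norm with unit ball $E_r$. By \eqref{eq:K} and \eqref{eq:E},
\[
\|x\|_r\le\frac{d_*\nu_r(x)}r\le\frac{C|x|}r,\qquad k^{-4}E_r\subset E_w\subset k^{-2}E_r,\qquad\|z_w\|_r\le\frac{d_*}{k^2}.
\]
Fix a lattice point $x\in z_r+3E_r$, and put $x'=x-z_{r'}$. Then $x'\in z_r+4E_r\subset K_r$, so $\nu_u(x')\le kr$ by \eqref{eq:nu}.

\emph{Step 2: the skeleton of a long optimal path.} Let $\gamma$ be a path that attains $T_u(\mz,nx')$. With probability tending to one as $n\to\infty$, it starts in $B_n$ and satisfies
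\[
|\vec\gamma-nx'|\le n,\qquad\tau_u(\gamma)-p\cdot\vec\gamma\le2nkr,\qquad\tau_u(\gamma)-\#\gamma\le2nkr .
\]
The last bound holds because $\#\gamma\ge T(\mz,nx')$ and $\mu_u-\mu\le\nu_u$.

Write $\gamma$ as a concatenation $\pi_1,e_1,\pi_2,\dots,e_{q-1},\pi_q$. Here $\pi_i$ starts at $x_i$ and is the longest stretch that stays in $x_i+\eta E_r$. It ends at $x_i'$, and the edge $e_i$ leads from $x_i'$ to $x_{i+1}$. Edges longer than $u$ have $\tau_u(e)-1\ge|e|$, so
\begin{equation}\label{eq:edges}
\sum_i|e_i|\le qu+2nkr .
\end{equation}
Let $\cY$ be a maximal $E_w$-separated subset of $\Z^d$. The cells $y+E_w$, $y\in\cY$, cover $\Z^d$. Choose $y_i,y_i'\in\cY$ whose cells contain $x_i,x_i'$, and put $\xi_i=y_i'-y_i+2z_w$. Then
\begin{equation}\label{eq:xi}
\|\xi_i-\vec\pi_i\|_r\le Ck^{-2}.
\end{equation}
Let $\delta_i\le|e_i|$ be the distance between the cells of $y_i'$ and $y_{i+1}$.

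Consider deterministic $y,y'\in\cY$, and let $\xi=y'-y+2z_w$. Join $y-z_w$ to any point of the cell of $y$, and any point of the cell of $y'$ to $y'+z_w$. By the triangle inequality, and by \eqref{eq:chain} and its reflection at scale $w$,
\[
\E\min_{v\in y+E_w,\ v'\in y'+E_w}G_{4u}(v,v')\ge g_{4u}(\xi)-Cw\Phi(r)\ge g_r(\xi)-Cr/C_3 .
\]
The piece $\pi_i$ and its two cells lie in $y_i+2E_r$, hence within distance $u^5$ of $y_i$. So Proposition \ref{prop:conc}(a) applies at scale $u$.

Given $y_i$, there are at most $Ck^{4d}$ choices for $y_i'$. Given $y_i'$, at most $C(1+h/w)^d$ cells lie within distance $h$ of its cell, so $\sum_{y_{i+1}}e^{-c_0\delta_i/u}\le Ck^d$. There are at most $Cn^d$ choices for $y_1$ when $n$ is large. Put $h_0=Cr(C_3^{-1}+k^{-1}\log k)$ with a large $C$. By the BK inequality, the probability that some skeleton $(y_i,y_i')_{i\le q}$ is realized by edge-disjoint open paths $\pi_i$ with
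\[
\sum_i\big(\tau_u(\pi_i)-p\cdot\vec\pi_i\big)\le\sum_ig_r(\xi_i)-\sum_i\delta_i-qh_0-nr
\]
is at most $Cn^de^{-c_0nk}\sum_q2^{-q}$, which tends to zero. So for large $n$ there is a configuration in which $\gamma$ has the properties above and violates this inequality. Its left side is at most $2nkr+C\sum_i|e_i|$. With \eqref{eq:edges}, we get
\begin{equation}\label{eq:sum}
\sum_ig_r(\xi_i)+\sum_i|e_i|\le Cnkr+Cqr\big(C_3^{-1}+k^{-1}\log k\big).
\end{equation}
For $i<q$, the definition of $\pi_i$, \eqref{eq:xi} and $\nu_r\le g_r$ give
\[
\eta<\|x_{i+1}-x_i\|_r\le Cr^{-1}\big(g_r(\xi_i)+|e_i|\big)+Ck^{-2}.
\]
Sum this over $i$ and insert \eqref{eq:sum}. If $C_3$, and hence $k$, is large enough, we obtain $q\le Cnk$. The left side of \eqref{eq:sum} is then at most $Cnkr$.

\emph{Step 3: the recursion.} We add up the displacements along $\gamma$ and divide by $n$. Using \eqref{eq:xi}, and rounding the contribution of the edges $e_i$ to a lattice point, we find
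\[
x'=\frac1n\sum_i\xi_i+v+v',\qquad v\in\Z^d,\quad|v|\le Ckr,\quad\|v'\|_r\le C/k .
\]
Apply Carath\'eodory's theorem for cones to the vectors $(\xi_i,g_r(\xi_i))\in\R^{d+1}$. It gives coefficients $a_i\ge0$, at most $d+1$ of them nonzero, with
\[
\sum_ia_i\xi_i=\frac1n\sum_i\xi_i,\qquad\sum_ia_ig_r(\xi_i)=\frac1n\sum_ig_r(\xi_i)\le Ckr .
\]
The lattice point $v''=x'-v-\sum_i\lfloor a_i\rfloor\xi_i$ satisfies
\[
\|v''\|_r\le(d+1)(\eta+Ck^{-2})+C/k\le d_*^{-2}
\]
if $C_3$ is large. Hence $v''\in E_{r'}$ by \eqref{eq:K}. Since $g_r$ is subadditive and nonnegative, and $g_r\le g_{r'}$,
\[
g_r(x)\le g_{r'}(z_{r'}+v'')+g_r(v)+\sum_i\lfloor a_i\rfloor g_r(\xi_i)\le\frac r{d_*}\Phi(r)+Ckr .
\]
This holds for all lattice points $x\in z_r+3E_r$ and all large $r$. As $\Phi$ is nondecreasing and finite, it follows that
\[
\Phi(r)\le C'+\frac{\Phi(r)}{d_*}+C'\sqrt{\Phi(r)}
\]
for all $r\ge r_0$, with $C'$ independent of $r$ and $p$. So $\Phi$ is bounded, and \eqref{eq:chain} proves the proposition. \qed

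\section{Fast decay in the plane}\label{sec:plane}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
Let $v$ be a point of $\cB_\mu$ of largest Euclidean norm, so that $\|z\|\le\|v\|\mu(z)$ for all $z$, with equality at $v$. Let $x=\lfloor tv/2\rfloor$ and $P_t=\p(\Delta_t\le t^\chi)$. Let $\mathcal A$ be the event that $\Delta_t\le t^\chi$ and that the same bound holds with $x$ in the role of the origin. Then $\p(\mathcal A)\ge2P_t-1$. The statements below hold on $\mathcal A$, up to events of probability $o(1)$.

Fix a geodesic from $\hat\mz$ to $\hat x$. By the shape theorem it lies in $t\cB_\mu\cap(x+t\cB_\mu)$. So its vertices satisfy $\mu(z)+\mu(x-z)\le\mu(x)+3t^\chi$, and hence $\|z\|+\|x-z\|\le\|x\|+Ct^\chi$. This inequality defines an ellipse with $O(t^{(3+\chi)/2})$ lattice points.

Choose an integer $L_0$ such that $J(z)>0$ for $|z|\ge L_0$. Cut the geodesic into stretches of $(2L_0+1)^2+2$ edges. By Lemma \ref{lem:crude}, at least $ct$ of them have total length at most some constant $L_1$. Each of these contains two vertices that are at least two steps apart and at distance in $[L_0,L_1]$. Opening the edge between them shortens the path.

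Now open each edge inside the ellipse with length in $[L_0,L_1]$ independently, with additional probability $\eps_t=t^{-(3+\chi)/4}/\log t$. These edges have probabilities bounded away from $0$ and $1$, and their number is $o(\eps_t^{-2})$. So the law of the configuration changes by $o(1)$ in total variation. The distance between the original points $\hat\mz$ and $\hat x$ falls by at least $ct\eps_t=ct^{(1-\chi)/4}/\log t$, which is much larger than $t^\chi$. The new graph distance between the old and the new point $\hat\mz$ is tight. Hence the new configuration has $\Delta_t>t^\chi$, and
\[
1-P_t\ge\p(\mathcal A)-o(1)\ge2P_t-1-o(1).
\]
This gives $\limsup P_t\le2/3$. If $s>12$, we can take $\chi\in(\frac2{s-2},\frac15)$, so $t^{-2/(s-2)}\Delta_t$ is not tight.
\end{proof}

\end{document}
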